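\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bd}{\mathbf d}
\newcommand{\bc}{\mathbf c}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bdel}{\boldsymbol\delta}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Aa}{\mathbb A}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\iint_Q}
\newcommand{\oO}{\overline\Omega}
\DeclareMathOperator{\dive}{div}

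\title{Non-isothermal nematic liquid crystals\\ with temperature-dependent elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the non-isothermal model of nematic liquid crystals with stretching due to Feireisl, Fr\'emond, Rocca and Schimperna, without assuming that the thermal and elastic parts of the free energy are uncoupled. The elastic energy may be anisotropic, and it may depend on the temperature in a nonlinear, thermodynamically stable way over an arbitrarily large bounded range. We construct global weak solutions in three dimensions that satisfy the local balance of total energy, with no smallness condition on the data or on the coupling. If the heat conductivity grows fast enough, we also treat every stable one-constant law on the whole temperature axis, with the energy balance in integrated form.
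\end{abstract}

\section{Introduction}

In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by its velocity $\bu$ and by a director $\bd$. Lin and Liu \cite{LL} analyzed a reduced system in which the constraint $|\bd|=1$ is relaxed by a potential. Sun and Liu \cite{SL} included the stretching of $\bd$ by the flow in a way compatible with the energy balance.

The absolute temperature $\theta$ was added in \cite{FRS} and, in the presence of stretching, by Feireisl, Fr\'emond, Rocca and Schimperna \cite{FFRS}. Their free energy is
\begin{equation}\label{old}
\Psi=\lambda\Big(\frac12|\nabla\bd|^2+F_0(\bd)\Big)-\theta\log\theta
\end{equation}
with a \emph{constant} $\lambda>0$. Their main theorem provides global weak solutions that obey the local balance of total energy and a family of entropy inequalities. Later results for large data treat directors of unit length in the plane \cite{LX}, hemisphere-valued directors in space \cite{DLW}, and $Q$-tensor models whose bulk potential depends on $\theta$ \cite{FRSZ1,FRSZ2}. In all these papers the gradient part of the free energy is independent of $\theta$, although the elastic moduli of real nematics are not. Models with temperature-dependent moduli were derived by Hieber and Pr\"uss \cite{HP} and by De Anna and Liu \cite{DL}, who obtained strong solutions for short times or near equilibrium. We know of no published global existence result for such models with large data.

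In this paper we extend the theorem of \cite{FFRS} to free energies
\begin{equation}\label{new}
\Psi=W(\theta,\nabla\bd)+F(\theta,\bd)-\theta\log\theta .
\end{equation}
Theorem \ref{main} keeps the bounded transport coefficients, the stretching term and the local energy balance of \cite{FFRS}. It allows anisotropic and non-quadratic $W$. The dependence of $W$ and $F$ on $\theta$ may be arbitrarily strong, provided that the heat capacity is positive and that this dependence stops above some temperature $\theta^*$, which may be as large as we please. Theorem \ref{second} removes the threshold $\theta^*$ for \eqref{old} with $\lambda=\lambda(\theta)$. It covers every thermodynamically stable law, bounded or not, but requires a growing heat conductivity.

The coupling destroys three ingredients of the proof in \cite{FFRS}.

First, the mechanical energy no longer decreases, since heat can be converted into work, and the entropy controls the dissipation only with the weight $1/\theta$. We use instead those functions of the entropy that are affine in the range of temperatures where the coupling acts.

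Second, the bound $\bd\in L^2(0,T;W^{2,2})$ is lost, because $\Delta\bd$ is replaced by an operator such as $\dive(\lambda(\theta)\nabla\bd)$ with a discontinuous coefficient. Meyers' estimate \cite{Me} gives $\nabla\bd\in L^{2+\epsilon}$, which does not make the fluxes of energy and entropy integrable, as these contain $|\nabla\bd|^2\bu$. We bound this product by a Caccioppoli inequality in which a maximal function of the velocity serves as the cut-off. The same function is a Muckenhoupt weight, and this controls the flux $p\bu$ of the pressure.

Third, the entropy contains $\nabla\bd$, while the compactness of $\nabla\bd$ depends on that of $\theta$. We obtain both together by arguing at fixed times, in the spirit of Rossi and Savar\'e \cite{RS}. Moreover, no chain rule is available for the elastic energy. We therefore replace the Galerkin scheme by a time discretization in which the mechanical step is taken at constant entropy, an idea borrowed from the adiabatic split of Armero and Simo \cite{AS}.

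The use of the total energy balance together with slip boundary conditions goes back to \cite{FM,BFM}, and the solution concept of Theorem \ref{second} is that of \cite{FN}.

Section \ref{sec:model} presents the model and Section \ref{sec:main} the results. The estimates and compactness tools are collected in Section \ref{sec:apr}. The solutions are constructed in Section \ref{sec:app}.

\section{Mathematical model}\label{sec:model}

The fluid fills a bounded domain $\Omega\subset\RR^3$, and $Q=(0,T)\times\Omega$. We write $(\nabla\bd)_{ik}=\partial_kd_i$ and $\bd\cdot\nabla\bu=(\nabla\bu)\bd$. The symmetric gradient is $\varepsilon(\bu)$, and $\|\cdot\|_\rho$ is the $L^\rho$ norm in the space variables.

\subsection{Free energy and constitutive relations}

Let $P$ be the variable standing for $\nabla\bd$, and let $G(\theta,\bd,P)=W(\theta,P)+F(\theta,\bd)$. The entropy and the internal energy associated with \eqref{new} are
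\[
s=-\partial_\theta\Psi=1+\log\theta-\partial_\theta G,\qquad e=\Psi+\theta s=\theta+G-\theta\,\partial_\theta G .
\]
We follow the method of Fr\'emond \cite{Fr}, with the pseudopotential of dissipation used in \cite{FFRS}, except that the rotational viscosity $\eta$ may depend on $\theta$. This gives
\begin{gather*}
\HH=\partial_PW,\qquad \bff=\partial_{\bd}F,\qquad \bmm=\dive\HH-\bff,\\
\Ss=\mu(\theta)\varepsilon(\bu),\qquad \sigma^{nd}=-(\nabla\bd)^t\HH-\bmm\otimes\bd,\\
\bq=-\KK\nabla\theta,\qquad \KK=k(\theta)\mathbb I+h(\theta)\,\bd\otimes\bd .
\end{gather*}
The mechanical dissipation and the total energy are
\[
D=\mu(\theta)|\varepsilon(\bu)|^2+|\bmm|^2/\eta(\theta),\qquad E=\tfrac12|\bu|^2+e .
\]

\subsection{Field equations}

The balances of momentum, of microforces and of total energy read
\begin{gather}
\dive\bu=0,\qquad \bu_t+\dive(\bu\otimes\bu)+\nabla p=\dive(\Ss+\sigma^{nd})+\bg,\label{mom}\\
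\bd_t+\bu\cdot\nabla\bd-\bd\cdot\nabla\bu=\bmm/\eta(\theta),\label{dir}\\
E_t+\dive\bJ=\bg\cdot\bu,\label{ene}
\end{gather}
where
\[
\bJ=(E+p)\bu+\bq-(\Ss+\sigma^{nd})^t\bu-\HH^t\big(\bd\cdot\nabla\bu+\bmm/\eta(\theta)\big).
\]
Let a dot denote the material derivative. For smooth fields, \eqref{dir} gives
\[
\dot e=\theta\dot s+\bff\cdot\dot\bd+\HH:(\nabla\dot\bd-\nabla\bd\,\nabla\bu)
=\theta\dot s+\dive(\HH^t\dot\bd)-|\bmm|^2/\eta+\sigma^{nd}:\nabla\bu .
\]
Hence, given \eqref{mom} and \eqref{dir}, the balance \eqref{ene} is equivalent to $\theta\dot s+\dive\bq=D$.

Suppose that $\partial_\theta G=0$ for $\theta\ge\theta^*$. We call $H\in C^2(0,\infty)$ \emph{admissible} if it is non-decreasing and concave, $\theta H'(\theta)$ is bounded near $0$, and $\theta H'(\theta)$ equals a constant $c_H$ on $(0,\theta^*)$. If $\theta^*=0$ we put $c_H=0$. Let
\[
s_H=H(\theta)-c_H\,\partial_\theta G .
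\]
Multiplying $\theta\dot s+\dive\bq=D$ by $H'(\theta)$ gives the case of equality in the \emph{entropy inequality}
\begin{equation}\label{ent}
\partial_ts_H+\dive\big(s_H\bu+H'(\theta)\bq\big)\ge H'(\theta)D+H''(\theta)\,\bq\cdot\nabla\theta .
\end{equation}
For $H=1+\log\theta$ we have $s_H=s$. Then \eqref{ent} is the Second Law, and it makes sense without any threshold $\theta^*$.

\section{Main results}\label{sec:main}

\subsection{Initial and boundary conditions}

On $\partial\Omega$ we impose complete slip, thermal insulation and the natural condition for the director:
\[
\bu\cdot\bn=0,\qquad [(\Ss+\sigma^{nd})\bn]\times\bn=0,\qquad \bq\cdot\bn=0,\qquad \HH\bn=0 .
\]
Let $L^2_\sigma$ be the space of solenoidal fields in $L^2(\Omega)$ with zero normal trace. The data satisfy
\begin{equation}\label{data}
\bg\in L^2(Q),\quad \bu_0\in L^2_\sigma,\quad \bd_0\in W^{1,2}(\Omega),\quad \theta_0>0,\quad \theta_0,\ \log\theta_0,\ G(\theta_0,\bd_0,\nabla\bd_0)\in L^1(\Omega).
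\end{equation}
We write $E_0$ and $s_{H,0}$ for the corresponding values of $E$ and $s_H$.

\subsection{Weak formulation}

All integrands below are required to be integrable. We ask that $\bu(t)\in L^2_\sigma$ for a.a.\ $t$ and
\begin{equation}\label{w1}
\iq\Big(\bu\cdot\bpsi_t+(\bu\otimes\bu-\Ss-\sigma^{nd}):\nabla\bpsi+p\dive\bpsi+\bg\cdot\bpsi\Big)=-\io\bu_0\cdot\bpsi(0)
\end{equation}
for all $\bpsi\in C^1_c([0,T);C^{1+\nu}(\oO))$ tangent to $\partial\Omega$, where $\Omega$ is of class $C^{2+\nu}$. The director satisfies \eqref{dir} a.e.\ in $Q$, with $\bd(0)=\bd_0$. The function $\bmm$ is determined for a.a.\ $t$ by
\begin{equation}\label{w2}
\io\big(\HH:\nabla\bpsi+(\bff+\bmm)\cdot\bpsi\big)=0\qquad\text{for all }\bpsi\in C^1(\oO).
\end{equation}
For $\varphi\in C^\infty_c([0,T)\times\oO)$ we require
\begin{equation}\label{w3}
\iq\big(E\varphi_t+\bJ\cdot\nabla\varphi+\bg\cdot\bu\,\varphi\big)=-\io E_0\varphi(0)
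\end{equation}
and, if $\varphi\ge0$,
\begin{equation}\label{w4}
\iq\Big(s_H\varphi_t+\big(s_H\bu+H'(\theta)\bq\big)\cdot\nabla\varphi+\big(H'(\theta)D+H''(\theta)\bq\cdot\nabla\theta\big)\varphi\Big)\le-\io s_{H,0}\,\varphi(0).
\end{equation}

\subsection{Main existence theorems}

The functions $W$ and $F$ are of class $C^1$ up to $\theta=0$. We assume that there are constants $L,c_0>0$ and $\theta^*\in[0,\infty)$ for which the following hold, where $\widetilde F=F+\frac L2|\bd|^2$.
\begin{itemize}
\item[(H1)] $L^{-1}|P|^2\le W\le L|P|^2$, and $W-L^{-1}|P|^2$ is convex in $P$. Moreover, $F\ge\max\{0,L^{-1}|\bd|-L\}$, and $\widetilde F$ is convex in $\bd$.
\item[(H2)] $|\partial_\theta W|\le L(1+|P|^2)$ and $|\partial_\theta F|\le L(1+\widetilde F)$. Both derivatives vanish for $\theta\ge\theta^*$.
\item[(H3)] (Positive heat capacity.) The function $e-c_0\theta$ is non-decreasing in $\theta$.
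\item[(H4)] Either there is $a\in(2,4]$ such that
\begin{equation}\label{angle}
\partial_PW(\theta,P):\big(P+a\,(\xi\otimes\xi)P\big)\ge L^{-1}|P|^2\qquad\text{for all }\theta,\ P\text{ and }|\xi|=1,
\end{equation}
or $F(0,\bd)$ grows faster than every power of $|\bd|$.
\end{itemize}
The transport coefficients are continuous on $[0,\infty)$ and satisfy
\begin{gather}
L^{-1}\le\mu,\eta\le L,\qquad 0\le h\le L,\label{tr1}\\
L^{-1}\le k\le L.\label{tr2}
\end{gather}
Throughout, we set
\[
V=V(\bd,\nabla\bd)=1+|\bd|^2+|\nabla\bd|^2+F(0,\bd).
\]

\begin{theorem}\label{main}
Let $\Omega\subset\RR^3$ be a bounded domain of class $C^{2+\nu}$, $0<\nu<1$, and let $T>0$. Assume {\rm(H1)--(H4)}, \eqref{data}, \eqref{tr1} and \eqref{tr2}. Then there exist $\bu$, $\bd$, $\theta>0$ and $p$ that satisfy \eqref{dir} with $\bd(0)=\bd_0$, the identities \eqref{w1}--\eqref{w3}, and \eqref{w4} for every admissible $H$. Moreover,
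\begin{gather*}
\bu\in L^\infty(0,T;L^2_\sigma),\qquad V,\ \theta,\ \log\theta\in L^\infty(0,T;L^1(\Omega)),\qquad \bmm\in L^2(Q),\\
\bu,\ \log\theta\in L^2(0,T;W^{1,2}(\Omega)),\qquad \theta\in L^\rho(0,T;W^{1,\rho}(\Omega))\ \text{ for }1\le\rho<5/4,
\end{gather*}
and, for some $q>1$,
\[
(1+|\bu|)(V+|p|)\in L^q(Q),\qquad |\bd|\,|\nabla\bd|\in L^{2q}(Q).
\]
\end{theorem}

\begin{remark}
(i) The free energy \eqref{old} with constant $\lambda$ has $\theta^*=0$. Every smooth non-decreasing concave function on $[0,\infty)$ is then admissible, and we recover \cite[Theorem 3.1]{FFRS}. The further regularity stated there follows from $\bmm\in L^2(Q)$ as in \cite[Section 4]{FFRS}.

(ii) One may take $\lambda=\lambda(\theta)$ in \eqref{old}, where $\lambda\in C^1[0,\infty)$ is positive, concave and eventually constant. There is no restriction on $\max\lambda/\min\lambda$.

(iii) Decreasing moduli are allowed for moderate gradients. Let $\lambda\in C^2[0,\infty)$ be positive and eventually constant, and put
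\[
W=\tfrac12(\min\lambda)|P|^2+(\lambda(\theta)-\min\lambda)R^2b(|P|/R).
\]
Here $b\in C^2$ is bounded and non-decreasing, $b(z)=z^2/2$ on $[0,1]$, and $b''\ge-\epsilon$. For small $\epsilon$ and $R$ the hypotheses on $W$ hold, and $W=\frac12\lambda(\theta)|P|^2$ for $|P|\le R$.

(iv) Condition \eqref{angle} holds whenever $W$ depends only on $\theta$ and $|P|$. For $W=\frac12\mathbb L(\theta)P:P$ it holds if the condition number of the symmetric map $\mathbb L(\theta)$ is at most some $K<7+4\sqrt3$. Indeed, by Kantorovich's inequality, the angles that $\mathbb LP$ and $P+a(\xi\otimes\xi)P$ make with $P$ have sines at most $\frac{K-1}{K+1}$ and $\frac a{a+2}$. Their sum is less than $\pi/2$ if $a$ is close to $2$. The second alternative in (H4) allows any anisotropy.
\end{remark}

For \eqref{old} with $\lambda=\lambda(\theta)$, the heat capacity is positive in all states if and only if $\lambda$ is concave. The next theorem covers all such laws.

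\begin{theorem}\label{second}
Let $\Omega$ and $T$ be as above. Let $G=\lambda(\theta)\big(\frac12|P|^2+F_0(\bd)\big)$, where $\lambda\in C^1[0,\infty)$ is positive and concave, and $F_0\in C^1$ satisfies the conditions on $F$ in {\rm(H1)}. Assume \eqref{data}, \eqref{tr1} and
\[
L^{-1}(1+\theta)^\kappa\le k(\theta)\le L(1+\theta)^\kappa\qquad\text{for some }\kappa>18 .
\]
Then there exist $\bu$, $\bd$ and $\theta>0$ that satisfy \eqref{w1} for solenoidal $\bpsi$, \eqref{dir} with $\bd(0)=\bd_0$, \eqref{w2}, \eqref{w4} with $H=1+\log\theta$, and
\[
\io E(t)=\io E_0+\int_0^t\!\!\io\bg\cdot\bu\qquad\text{for a.a. }t\in(0,T).
\]
Moreover, $|\bu|^2,V,\theta\in L^\infty(0,T;L^1(\Omega))$, $\nabla\bu,\bmm\in L^{9/5}(Q)$, $\log\theta,\theta^{\kappa/2}\in L^2(0,T;W^{1,2}(\Omega))$, and $\lambda(\theta)V(1+|\bu|)\in L^1(Q)$.
\end{theorem}

The value $18$ has not been optimized. We do not know whether one can have a bounded conductivity and a coupling at all temperatures simultaneously. Elastic energies that depend on $\bd$ as well as on $\nabla\bd$, such as the full Oseen--Frank energy, are not covered.

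\section{A priori bounds}\label{sec:apr}

Except in Subsection \ref{sec:N}, the hypotheses of Theorem \ref{main} are in force. From (H1)--(H3), and Gronwall's lemma in the variable $\theta$, we get
\begin{equation}\label{basic}
\begin{gathered}
\HH:P\ge L^{-1}|P|^2,\qquad |\HH|\le C|P|,\qquad C^{-1}V\le1+W+\widetilde F\le CV,\\
|\partial_\theta G|\le CV,\qquad c_0\theta+G(0,\bd,P)\le e\le\theta+CV .
\end{gathered}
\end{equation}
By Poincar\'e's inequality, a bound on $\io e$ implies a bound on $\io V$, and hence on $\|\bd\|_6$.

\subsection{Energy and entropy}

\begin{lemma}\label{thermo}
{\rm(i)} The equation $s(\theta,\bd,P)=\varsigma$ has a unique solution $\theta=\Theta(\varsigma,\bd,P)$. The function $\Theta$ is continuous, and $\max\{\Theta,\theta^*\}=\max\{\exp(\varsigma-1),\theta^*\}$.

{\rm(ii)} Let $U(\varsigma,\bd,P)=e(\Theta,\bd,P)$. Then $U+\frac L2|\bd|^2$ is convex and $C^1$ in $(\bd,P)$. We have $\partial_{\bd}U=\bff$ and $\partial_PU=\HH$, both evaluated at $\theta=\Theta$.

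{\rm(iii)} If $H$ is admissible, then $s_H$ is a function of $s$ alone, $s_H\le C(1+\theta)$, and $|s_H|\le C(V+\theta+|\log\theta|)$. For fixed $(\bd,P)$,
\begin{gather}
|s_H(\theta)-s_H(\vartheta)|\le C\big(|s(\theta)-s(\vartheta)|+|e(\theta)-e(\vartheta)|\big),\label{lipH}\\
s_H(\theta)-s_H(\vartheta)-H'(\theta)\big(e(\theta)-e(\vartheta)\big)\ge c_0\int_\vartheta^\theta\big(H'(z)-H'(\theta)\big)\,dz\ge0.\label{concH}
\end{gather}
\end{lemma}

\begin{proof}
Fix $(\bd,P)$. From $e=\Psi+\theta s$ and (H3) we get $ds=de/\theta\ge c_0\,d\theta/\theta$ as Stieltjes measures. Since $s=1+\log\theta$ for $\theta\ge\theta^*$, this proves (i). It also shows that $\Psi$ is strictly concave in $\theta$. Thus $U=\max_\theta(\Psi+\theta\varsigma)$, with the unique maximizer $\Theta$, and (ii) follows.

For $\theta<\theta^*$ we have $s_H=c_Hs+\mathrm{const}$. For $\theta\ge\theta^*$ we have $s_H=H(\exp(s-1))$ and $de=d\theta$. By (i), the value of $s$ decides which case occurs. In both cases $ds_H=H'(\theta)\,de$. As $0\le H'\le C(1+1/\theta)$ and $H'$ is non-increasing, (iii) follows.
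\end{proof}

For $0<\beta<1$, fix $H_\beta\in C^2(0,\infty)$ such that $H_\beta=1+\log\theta$ on $(0,1]$, and $H_\beta'\ge c$, $-H_\beta''\ge c\,\theta^{-1-\beta}$ on $[1,\infty)$, for some $c>0$. This is possible because $\theta^{-1-\beta}$ is integrable at infinity. For $N\ge\max\{1,\theta^*\}$ the function
\begin{equation}\label{Hbeta}
H_{\beta,N}(\theta)=\log N+H_\beta(\theta/N)
\end{equation}
is admissible, and $H_{\beta,N}'\ge c/\min\{\theta,N\}$.

Integrate \eqref{ene} over $\Omega$, and do the same with \eqref{ent} for $H=1+\log\theta$ and for $H=H_{\beta,1+\theta^*}$. Using Korn's inequality, we obtain bounds for
\begin{equation}\label{ap1}
\begin{gathered}
|\bu|^2,\ V,\ \theta,\ \log\theta\ \text{ in }L^\infty(0,T;L^1),\qquad \bu\ \text{ in }L^2(0,T;W^{1,2})\cap L^{10/3}(Q),\\
\bmm,\quad \KK^{1/2}\nabla\log\theta,\quad (1+\theta)^{-(1+\beta)/2}\KK^{1/2}\nabla\theta\ \text{ in }L^2(Q).
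\end{gathered}
\end{equation}
These will be justified for the approximate solutions in Subsection \ref{sec:disc}. As in \cite{BG,FFRS}, we use $\io(1+\theta)^{5/3-\beta}\le\|(1+\theta)^{(1-\beta)/2}\|_6^2\|1+\theta\|_1^{2/3}$ and H\"older's inequality to bound
\begin{equation}\label{ap2}
\theta\ \text{ in }L^\rho(Q),\ \rho<\tfrac53;\qquad \KK^{1/2}\nabla\theta\ \text{ in }L^\rho(Q),\ \rho<\tfrac54;\qquad (1+1/\theta)\bq\ \text{ in }L^\rho(Q),\ \rho<\tfrac{30}{29}.
\end{equation}
For the last bound, note that $|\KK^{1/2}|\le C(1+|\bd|)$ is bounded in $L^6(Q)$.

\subsection{The director field}

Here time is frozen. Let $\vartheta:\Omega\to(0,\infty)$ be any measurable function. Suppose that \eqref{w2} holds with $\HH$ and $\bff$ evaluated at $(\vartheta,\bd,\nabla\bd)$, where $V,\bff\in L^1(\Omega)$ and $\bmm\in L^2(\Omega)$. Put $\tilde\bff=\bff+L\bd$ and $\tilde\bmm=\bmm-L\bd$.

By density, \eqref{w2} holds for $\bpsi\in W^{1,2}\cap L^\infty$. It also holds for every $\bpsi\in W^{1,2}$ such that $\tilde\bff\cdot\bpsi$ has an integrable negative part, and then $\tilde\bff\cdot\bpsi\in L^1$. To see this, test with $\bpsi\min\{1,K/|\bpsi|\}$ and use monotone convergence (compare \cite{BB}).

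Convexity gives $\tilde\bff\cdot(\bd-\bc)\ge\widetilde F(\vartheta,\bd)-\widetilde F(\vartheta,\bc)$ for $\bc\in\RR^3$. This has two consequences. First,
\begin{equation}\label{equi}
R|\tilde\bff|\le\tilde\bff\cdot\bd+C_R\qquad\text{for all }R>0,
\end{equation}
so an $L^1$ bound on $\tilde\bff\cdot\bd$ makes $\tilde\bff$ equi-integrable. Second, for Lipschitz $\phi\ge0$ we may take $\bpsi=\phi(\bd-\bc)$, and we find
\begin{equation}\label{cacc}
\io V\phi\le C\io\big(V(\bc,0)+|\tilde\bmm||\bd-\bc|\big)\phi+C\io|\nabla\bd||\bd-\bc||\nabla\phi| .
\end{equation}

\begin{lemma}\label{ell}
There is $q\in(1,30/29)$, depending only on $\Omega$ and $G$, with the following property. If $w\in W^{1,2}(\Omega)$, $w\ge1$, and $\|V\|_1+\|w\|_2\le\Lambda$, then
\[
\io\Big((Vw)^q+(|\bd||\nabla\bd|)^{2q}+|\tilde\bff\cdot\bd|\Big)\le C_\Lambda\big(1+\|\bmm\|_2^2+\|\nabla w\|_2^2\big).
\]
\end{lemma}

\begin{proof}
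The bound on $\tilde\bff\cdot\bd$ follows by taking $\bpsi=\bd$. Let $Y=1+\|\bmm\|_2^2$.

\emph{Step 1: higher integrability.} For $x\in\oO$ and small $R$, let $\langle\cdot\rangle_R$ denote the mean over $\Omega\cap B_R(x)$. The Sobolev--Poincar\'e inequality gives, with some $C_0=C_0(\Omega)\ge2$,
\[
\big\langle|\bd-\langle\bd\rangle_{2R}|^3\big\rangle_{2R}^{2/3}\le CR^2A,\qquad A:=\langle V^{3/4}\rangle_{C_0R}^{4/3}.
\]
By Chebyshev's inequality there is a point $x_0\in\Omega\cap B_{2R}(x)$ at which both $V\le CA$ and $|\bd-\langle\bd\rangle_{2R}|^2\le CR^2A$. Apply \eqref{cacc} with $\bc=\bd(x_0)$ and with $\phi$ the square of a standard cut-off. After Young's inequality we get
\[
\langle V\rangle_R\le CA+CR^2\langle|\tilde\bmm|^{3/2}\rangle_{2R}^{4/3}\le C\langle V^{3/4}\rangle_{C_0R}^{4/3}+C\langle y\rangle_{2R},\qquad y:=\|\tilde\bmm\|_2^{1/2}|\tilde\bmm|^{3/2}.
\]
Here $\|y\|_{4/3}=\|\tilde\bmm\|_2^2$. We extend $V$ and $y$ by zero and apply Gehring's lemma \cite[Chapter V]{Gi}. It turns this reverse H\"older inequality into $\|V\|_{q_1}\le C(\|V\|_1+\|y\|_{q_1})\le C_\Lambda Y$, for some $q_1\in(1,4/3]$ independent of $\Lambda$. With $q_0=2-1/q_1>1$, we conclude that
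\begin{equation}\label{e1}
\io V^{q_0}\le\|V\|_{q_1}\|V\|_1^{1-1/q_1}\le C_\Lambda Y .
\end{equation}

\emph{Step 2: a power of $|\bd|$ as a weight.} We claim that, for some $a\in(2,4]$,
\begin{equation}\label{e2}
\io|\bd|^a|\nabla\bd|^2\le C_\Lambda Y .
\end{equation}
Under the second alternative in (H4) we have $|\bd|^4\le CV^{q_0-1}$, and \eqref{e1} gives the claim with $a=4$. Under \eqref{angle}, let $\varrho=\min\{|\bd|,K\}$ and $z=\varrho^{a/2}|\bd|$, and take $\bpsi=\varrho^a\bd$. Since $\tilde\bff\cdot\bd\ge-C$, we obtain
\[
\io\varrho^a|\nabla\bd|^2\le C\io\varrho^a+C\|\tilde\bmm\|_2\|\varrho^{a/2}\|_3\|z\|_6 .
\]
As $a\le4$, the quantities $\io\varrho^a$, $\|\varrho^{a/2}\|_3$ and $\|z\|_2$ are controlled by $\|\bd\|_6$. Moreover $|\nabla z|\le C\varrho^{a/2}|\nabla\bd|$. We use Sobolev's and Young's inequalities and let $K\to\infty$ to get \eqref{e2}.

\emph{Step 3: a power of $w$ as a weight.} We now know that $|\bd||\nabla\bd|\in L^2$. By density and Fatou's lemma, \eqref{cacc} with $\bc=0$ therefore holds for all $0\le\phi\in W^{1,2}$. Let
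\[
b=\frac{2a}{a+2}\in(1,4/3],\qquad w_K=\min\{w,K\},\qquad \phi=w_K^b .
\]
Since $(2b-2)\frac a{a-2}=b$, we have $|\bd|^2w_K^{2b-2}\le\delta w_K^b+C_\delta|\bd|^a$ for every $\delta>0$. Hence
\[
\io|\nabla\bd||\bd||\nabla\phi|\le\|\nabla w\|_2^2+\delta\io V\phi+C_\delta\io|\bd|^a|\nabla\bd|^2 .
\]
Furthermore, $\io|\tilde\bmm||\bd|\phi\le\|\tilde\bmm\|_2\|\bd\|_6\|w\|_4^{4/3}$ and $\|w\|_4^{8/3}\le C\|w\|_2^{2/3}\|w\|_{W^{1,2}}^2$. Choosing $\delta$ small and letting $K\to\infty$, we arrive at
\begin{equation}\label{e3}
\io Vw^b\le C_\Lambda\big(Y+\|\nabla w\|_2^2\big).
\end{equation}

Finally, for $1<q<\min\{b,a/2\}$, Young's inequality gives
\[
(Vw)^q\le Vw^b+V^{\frac{q(b-1)}{b-q}},\qquad (|\bd||\nabla\bd|)^{2q}\le|\bd|^a|\nabla\bd|^2+V^{\frac{q(a-2)}{a-2q}}.
\]
For $q$ close to $1$ both exponents of $V$ are below $q_0$, and \eqref{e1}--\eqref{e3} conclude the proof.
\end{proof}

\subsection{The pressure}

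Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Before applying it, we extend functions to $\RR^3$ by a fixed operator that is bounded on $L^2$, $L^\infty$ and $W^{1,2}$. We use two known facts. If $0<\delta<1$ and $0<\mathcal Mz<\infty$ a.e., then $(\mathcal Mz)^\delta$ is an $A_1$ weight whose constant depends only on $\delta$ \cite{CR}. A sublinear operator that commutes with translations and is bounded on $L^2$ is bounded on $W^{1,2}$, as one sees from difference quotients \cite{Ki}. Consequently, the function
\begin{equation}\label{weight}
w[\bu]=1+\big(\mathcal M|\bu|^{3/2}\big)^{2/3}\ge1+|\bu|
\end{equation}
satisfies $\|w[\bu]\|_2\le C(1+\|\bu\|_2)$ and $\|\nabla w[\bu]\|_2\le C\|\bu\|_{W^{1,2}}$. Its power $w[\bu]^q$ is an $A_1$ weight, with a constant independent of $\bu$.

Let $\pi=\mathcal N\psi$ be the solution with zero mean of $\Delta\pi=\psi-|\Omega|^{-1}\io\psi$, $\partial_{\bn}\pi=0$. The operator $\mathcal N$ is bounded from $L^\rho$ to $W^{2,\rho}$ for $1<\rho<\infty$, and from $C^\nu$ to $C^{2+\nu}$. For a tensor field $\Aa\in L^q$, define $\mathcal P\Aa\in L^q$ by
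\[
\io(\mathcal P\Aa)\,\psi=\io\Aa:\nabla^2\mathcal N\psi\qquad\text{for all }\psi\in L^{q'}(\Omega).
\]

\begin{lemma}\label{press}
For $w=w[\bu]$ we have $\|w\,\mathcal P\Aa\|_q\le C\|w\Aa\|_q$, with $C$ independent of $\bu$.
\end{lemma}

\begin{proof}
The operator $\mathcal P$ is bounded on $L^2(\Omega)$. Off the diagonal its kernel is $\mathcal K=\nabla_y^2\mathcal G(x,y)$, where $\mathcal G$ is the Neumann function. This function is symmetric and satisfies $|\mathcal G|\le C|x-y|^{-1}$, see \cite{CK}. We apply the interior and boundary Schauder estimates on balls of radius comparable to $|x-y|$, first in $y$ and then in $x$. They give $|\mathcal K|\le C|x-y|^{-3}$, and they bound the $C^\nu$ seminorm of $\mathcal K$ on these balls, in either variable, by $C|x-y|^{-3-\nu}$.

Thus $\mathcal P$ is a Calder\'on--Zygmund operator on $\Omega$, which is a space of homogeneous type. Such an operator is bounded on $L^q$ with any $A_q$ weight, with a norm controlled by the $A_q$ constant; see \cite{AV,AD}. The restriction of $w^q$ to $\Omega$ is such a weight.
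\end{proof}

\subsection{A compactness criterion}

The next lemma uses only that $s$ is strictly increasing in $\theta$.

\begin{lemma}\label{comp}
Let $\bd_n$ be bounded in $L^\infty(0,T;W^{1,2})$ and converge to $\bd$ a.e.\ in $Q$. Let $s_n$ be bounded in $L^\infty(0,T;L^1)$, with $\io s_n\varphi$ bounded in $BV(0,T)$ for each $0\le\varphi\in C^\infty(\oO)$. Let $\theta_n>0$, and let $\Xi_n(t)\ge\|\log\theta_n(t)\|_{W^{1,2}}^2$ be bounded in $L^1(0,T)$. Assume that, for a.a.\ $t$,
\begin{itemize}
\item[$(*)$] along any subsequence for which $\Xi_n(t)$ is bounded and $\theta_n(t)\to\vartheta$ a.e.\ in $\Omega$, we have $\bd_n(t)\to\bd(t)$ in $W^{1,2}$ and $s_n(t)\to s(\vartheta,\bd(t),\nabla\bd(t))$ in $L^1$.
\end{itemize}
Then, for a subsequence, $\nabla\bd_n\to\nabla\bd$ in $L^2(Q)$, and $\log\theta_n$ converges a.e.\ in $Q$ to a finite limit.
\end{lemma}

\begin{proof}
By Helly's theorem and a diagonal argument, we may assume that $s_n(t)$ converges in distributions for a.a.\ $t$. Fix such a $t$ and $K>0$, and consider only those $n$ with $\Xi_n(t)\le K$. For these, $\log\theta_n(t)$ is precompact in $L^2$. By $(*)$, all cluster points $\log\vartheta$ give the same function $s(\vartheta,\bd(t),\nabla\bd(t))$, so there is at most one. It follows that
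\[
\big(\|\log\theta_n(t)-\log\theta_l(t)\|_2+\|\bd_n(t)-\bd_l(t)\|_{W^{1,2}}\big)\,1_{\{\Xi_n(t)\le K,\ \Xi_l(t)\le K\}}\to0\qquad\text{as }n,l\to\infty .
\]
Since $|\{\Xi_n>K\}|\le C/K$, the sequence $(\log\theta_n,\bd_n)$ is Cauchy in measure on $(0,T)$, with values in $L^2\times W^{1,2}$. The assertion follows.
\end{proof}

\section{Approximations}\label{sec:app}

\subsection{The scheme}

Set $\alpha=\nu/4$, $\gamma=2\alpha/(5+2\alpha)$ and $r=8/\gamma$. Define
\[
[\bu](x,y)=\frac{\nabla\bu(x)-\nabla\bu(y)}{|x-y|^{\nu/2+3/r}},\qquad \mathcal A(\bu,\bpsi)=\io\io|[\bu]|^{r-2}[\bu]:[\bpsi]\,dx\,dy .
\]
The space $\mathcal X=L^2_\sigma\cap W^{1+\nu/2,r}(\Omega)$ is reflexive, with norm $\|\bu\|_2+\|[\bu]\|_r$. By embedding and interpolation,
\begin{equation}\label{emb}
\|[\bu]\|_r\le C\|\bu\|_{C^{1+\nu}},\qquad \|\bu\|_{C^{1+\alpha}}\le C(\|\bu\|_2+\|[\bu]\|_r),\qquad \|\bu\|_{C^1}\le C\|\bu\|_2^\gamma\|\bu\|_{C^{1+\alpha}}^{1-\gamma}.
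\end{equation}
The form $\mathcal A$ serves as an artificial viscosity. As in \cite{FFRS}, the energy it dissipates is returned as heat.

Let $\tau>0$ be such that $T/\tau$ is an integer, and start from $(\bu^0,\bd^0,\theta^0)=(\bu_0,\bd_0,\theta_0)$. In describing step $j\ge1$ we omit the index $j$, and mark the quantities of step $j-1$ by the superscript $-$. By induction, $V^-$, $\theta^-$ and $\log\theta^-$ are integrable, and $\bu^-\in\mathcal X$ if $j\ge2$. The coefficients $\mu,\eta,k,h$ are evaluated at $\theta^-$, and $\bg$ is replaced by its mean over $((j-1)\tau,j\tau)$.

\medskip\noindent\emph{Transport.}
Let $\bv=\bu^-$ if $j\ge2$, and $\bv=0$ if $j=1$. The flow $X_t$ of $\bv$ consists of volume-preserving $C^1$ diffeomorphisms of $\oO$. Put
\begin{gather*}
\tilde s=s^-\circ X_\tau^{-1},\qquad \tilde\bd=\bd^-\circ X_\tau^{-1},\qquad \tilde e=U(\tilde s,\tilde\bd,\nabla\tilde\bd),\\
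P_t=\nabla\bd^-(\nabla X_t)^{-1},\qquad \TT_t=(P_t)^t\,\partial_PU(s^-,\bd^-,P_t).
\end{gather*}
By Lemma \ref{thermo}(i), $\tilde e\in L^1$. Let $\TT=\frac1\tau\int_0^\tau\TT_t\,dt$ if $j\ge2$, and $\TT=0$ if $j=1$. Since $\partial_tP_t=-P_t\,(\nabla\bv\circ X_t)$, we have
\begin{equation}\label{work}
\tilde e\circ X_\tau=e^--\int_0^\tau\TT_t:(\nabla\bv\circ X_t)\,dt .
\end{equation}
If $\tau\|\bv\|_{C^1}\le1$, then $|\TT_t|\le CV^-$. For $z\in L^1$ and smooth $\varphi$, Taylor's formula along the flow gives
\begin{equation}\label{tay}
\Big|\io(z\circ X_\tau^{-1}-z)\varphi-\tau\io z\,\bv\cdot\nabla\varphi\Big|\le C\tau^2\|\bv\|_{C^1}^2\|z\|_1\|\varphi\|_{C^2}.
\end{equation}

\medskip\noindent\emph{Adiabatic step.}
Let $(\bu,\bd)\in\mathcal X\times W^{1,2}(\Omega)$ minimize
\[
\mathcal J=\frac{\tau^2}r\|[\bu]\|_r^r+\io\Big(\frac{|\bu-\bu^-|^2}2+U(\tilde s,\bd,\nabla\bd)+\frac{\tau\mu}2|\varepsilon(\bu)|^2+\frac{\tau}{2\eta}|\bmm|^2-\tau(\TT+\bv\otimes\bv):\nabla\bu-\tau\bg\cdot\bu\Big),
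\]
where $\bmm$ is defined by
\begin{equation}\label{dd}
\bd-\tilde\bd=\tau\big(\tilde\bd\cdot\nabla\bu+\bmm/\eta\big).
\end{equation}
The functional is finite at $(0,\tilde\bd)$. It is coercive and weakly lower semicontinuous by \eqref{basic}, \eqref{emb} and Lemma \ref{thermo}(ii), so a minimizer exists. Let
\[
\hat\theta=\Theta(\tilde s,\bd,\nabla\bd),\qquad \hat e=U(\tilde s,\bd,\nabla\bd),
\]
and evaluate $\HH$ and $\bff$ at $(\hat\theta,\bd,\nabla\bd)$.

For $\bpsi\in W^{1,2}\cap L^\infty$, consider the variations $\bd+t(\bpsi-\bd)$ with $t\downarrow0$. The difference quotients of the convex function $U+\frac L2|\bd|^2$ are monotone in $t$ and integrable at $t=1$. Monotone convergence gives $\bff\cdot(\bpsi-\bd)\in L^1$ and
\[
\io\big(\HH:\nabla(\bpsi-\bd)+(\bff+\bmm)\cdot(\bpsi-\bd)\big)\ge0 .
\]
In particular $\bff\in L^1$. Replacing $\bpsi$ by $\pm R\bpsi$ and letting $R\to\infty$, we obtain \eqref{w2}. Thus Lemma \ref{ell} applies at every step $j\ge1$.

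Variation of $\bu$ gives, for $\bpsi\in\mathcal X$,
\[
\io\big((\bu-\bu^--\tau\bg)\cdot\bpsi+\tau\Aa:\nabla\bpsi\big)=-\tau^2\mathcal A(\bu,\bpsi),\qquad \Aa=\Ss-\TT-\bmm\otimes\tilde\bd-\bv\otimes\bv .
\]
Lemma \ref{ell} at step $j-1$ shows that $\Aa\in L^q$. Put $p=\mathcal P\Aa+p_{\bg}$, where $\io p_{\bg}\psi=-\io\bg\cdot\nabla\mathcal N\psi$, so that $\|p_{\bg}\|_2\le C\|\bg\|_2$. Let $\bpsi\in W^{1+\nu/2,r}$ be tangent to $\partial\Omega$, with $\dive\bpsi\in C^\nu$. Then $\bpsi-\nabla\mathcal N\dive\bpsi\in\mathcal X$, and hence
\begin{equation}\label{du}
\io\big((\bu-\bu^--\tau\bg)\cdot\bpsi+\tau\Aa:\nabla\bpsi-\tau p\dive\bpsi\big)=-\tau^2\mathcal A(\bu,\bpsi-\nabla\mathcal N\dive\bpsi).
\end{equation}

By convexity,
\[
B:=\tilde e-\hat e+\bff\cdot(\bd-\tilde\bd)+\HH:\nabla(\bd-\tilde\bd)+\tfrac L2|\bd-\tilde\bd|^2\ge0 .
\]
Thus $\tilde\bff\cdot(\bd-\tilde\bd)$ has an integrable negative part. It is therefore integrable, $B\in L^1$, and we may test \eqref{w2} with $\varphi(\bd-\tilde\bd)$. By \eqref{dd}, this gives
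\begin{equation}\label{del}
\io\big(\hat e-\tilde e+B+\tau|\bmm|^2/\eta+\tau\,\bmm\otimes\tilde\bd:\nabla\bu\big)\varphi+\io\HH^t(\bd-\tilde\bd)\cdot\nabla\varphi=\frac L2\io|\bd-\tilde\bd|^2\varphi .
\end{equation}
The heat released during the step is the non-negative integrable function
\[
\tau\Gamma=\tau\mu|\varepsilon(\bu)|^2+\tau|\bmm|^2/\eta+\tau^2\io|[\bu](\cdot,y)|^r\,dy+\tfrac12|\bu-\bu^-|^2+B .
\]

\medskip\noindent\emph{Heat conduction.}
Now $\bd$ is fixed, and we write $e(z)$ and $s(z)$ for $e(z,\bd,\nabla\bd)$ and $s(z,\bd,\nabla\bd)$. Let $\check\theta$ be the projection of $\hat\theta$ onto $[1/M,M]$, and let $\check\Gamma=\min\{\Gamma,M\}$. By dominated convergence we can choose $M\ge1$ so that
\begin{equation}\label{trunc}
\|e(\check\theta)-\hat e\|_1+\|s(\check\theta)-\tilde s\|_1+\tau\|\Gamma-\check\Gamma\|_1\le\tau^2 .
\end{equation}
Let $M'=M+\tau M/c_0$. Among $\theta\in W^{1,2}$ with values in $[1/(2M),2M']$, we minimize the convex functional
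\[
\io\Big(\frac\tau2\KK\nabla\theta\cdot\nabla\theta+\int_1^\theta\big(e(z)-e(\check\theta)-\tau\check\Gamma\big)\,dz\Big).
\]
By (H3), the inner integrand is non-positive for $z\le1/M$ and non-negative for $z\ge M'$. Projection onto $[1/M,M']$ therefore does not increase the functional, and there is a minimizer $\theta$ with values in this interval. With $\bq=-\KK\nabla\theta$, it satisfies
\begin{equation}\label{dth}
\io\big(e(\theta)-e(\check\theta)\big)\psi=\tau\io\big(\bq\cdot\nabla\psi+\check\Gamma\psi\big)
\end{equation}
for all bounded $\psi$ with $\KK^{1/2}\nabla\psi\in L^2$. We set $e=e(\theta)$ and $s=s(\theta)$. This completes step $j$.

\subsection{Discrete balance laws and uniform bounds}\label{sec:disc}

Let $H$ be admissible and $\varphi\ge0$. Take $\psi=H'(\theta)\varphi$ in \eqref{dth}. Since $s_H$ is a function of $s$ alone, $s_H(\hat\theta)=s_H^-\circ X_\tau^{-1}$. By \eqref{lipH}, \eqref{concH} and \eqref{trunc},
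\begin{multline}\label{dent}
\io(s_H-s_H^-\circ X_\tau^{-1})\varphi\ge\tau\io\Big(H'(\theta)\bq\cdot\nabla\varphi+\big(H'(\theta)\check\Gamma+H''(\theta)\bq\cdot\nabla\theta\big)\varphi\Big)\\
+c_0\io\varphi\int_{\check\theta}^\theta\big(H'(z)-H'(\theta)\big)\,dz-C\tau^2\|\varphi\|_\infty .
\end{multline}

For the energy, we add \eqref{du} with $\bpsi=\varphi\bu$, \eqref{del}, \eqref{dth} with $\psi=\varphi$, and \eqref{work} integrated against $\varphi\circ X_\tau$. The terms $\bmm\otimes\tilde\bd:\nabla\bu$ cancel. The terms making up $\Gamma$ cancel against $\check\Gamma$, up to the error in \eqref{trunc}. Using $\io\bv\otimes\bv:\nabla(\varphi\bv)=\frac12\io|\bv|^2\bv\cdot\nabla\varphi$, we find
\begin{gather}
\io(E-E^-)\varphi=\tau\io\big(\bJ\cdot\nabla\varphi+\bg\cdot\bu\,\varphi\big)+R_1+R_2,\label{dene}\\
\bJ=E^-\bv+p\bu+\bq-(\Ss-\TT-\bmm\otimes\tilde\bd)^t\bu-\HH^t\big(\tilde\bd\cdot\nabla\bu+\bmm/\eta\big).\notag
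\end{gather}
The remainder $R_1$ comes from \eqref{tay}, from replacing $\nabla\bv\circ X_t$ by $\nabla\bv$ in \eqref{work}, from replacing $\bu$ by $\bv$ in $\varphi\TT:\nabla\bu$ and in $\bv\otimes\bv:\nabla(\varphi\bu)$, from the right-hand side of \eqref{del}, and from \eqref{trunc}. If $\tau\|\bv\|_{C^1}\le1$ and $\|\varphi\|_{C^2}\le1$, then
\begin{multline}\label{R1}
|R_1|\le C\tau\|E^-+V^-\|_1\Big(\tau\|\bv\|_{C^1}^2+\tau^\alpha\|\bv\|_{C^{1+\alpha}}^{1+\alpha}+\|\bu-\bu^-\|_{C^1}\Big)\\
+C\tau^2\big(1+\|\bu\|_{C^1}^2\|\bd^-\|_2^2+\|\bmm\|_2^2\big).
\end{multline}
The first line is absent for $j=1$.

The remainder $R_2$ comes from $\mathcal A$. Both $[\varphi\bu](x,y)-\varphi(x)[\bu](x,y)$ and $[\nabla\mathcal N(\bu\cdot\nabla\varphi)]$ are bounded in $L^r$ by $C\|\bu\|_{C^1}$; for the latter we use the Schauder estimate. By \eqref{emb}, for each $\delta>0$,
\begin{equation}\label{R2}
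|R_2|\le C\tau^2\|[\bu]\|_r^{r-1}\|\bu\|_{C^1}\le\tau^2\big(\delta\|[\bu]\|_r^r+C_\delta\|\bu\|_2^r\big).
\end{equation}
If $\varphi\equiv1$, then $R_2=0$.

\begin{lemma}\label{unif}
There is $\Lambda$ such that, for all small $\tau$ and all $j\le T/\tau$,
\[
Z_j:=\max_{i\le j}\io E^i+\tau\sum_{i=1}^j\io\Gamma^i\le\Lambda .
\]
Moreover, $\|\bu^j\|_{C^{1+\alpha}}\le C\tau^{-\gamma/4}$ and $\|\bd^j-\tilde\bd^j\|_2\le C\tau^{1/2}$ for $j\ge1$, and $\sum_j(|R_1^j|+|R_2^j|)\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Suppose that $Z_{j-1}\le\Lambda$. Then $\tau^2\|[\bv^j]\|_r^r\le\Lambda$, so $\|\bv^j\|_{C^{1+\alpha}}\le C_\Lambda\tau^{-2/r}=C_\Lambda\tau^{-\gamma/4}$. For small $\tau$ it follows that $\|\TT^j\|_1+\|\tilde e^j\|_1\le C_\Lambda$. In the inequality $\mathcal J(\bu^j,\bd^j)\le\mathcal J(0,\tilde\bd^j)$ we absorb the linear terms by means of \eqref{emb}. This yields
\[
\|\bu^j-\bu^{j-1}\|_2^2+\tau^2\|[\bu^j]\|_r^r+\tau\|\bmm^j\|_2^2\le C_\Lambda .
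\]
The sum of the same quantities over the earlier steps is at most $C\Lambda$. Hence $\|\bu^i\|_{C^{1+\alpha}}\le C_\Lambda\tau^{-\gamma/4}$ for $1\le i\le j$. By \eqref{emb} and H\"older's inequality,
\[
\tau\sum_{i=2}^j\|\bu^i-\bu^{i-1}\|_{C^1}\le C_\Lambda\tau^{-\gamma/4}\Big(\tau\sum_{i=2}^j\|\bu^i-\bu^{i-1}\|_2^2\Big)^{\gamma/2}\le C_\Lambda\tau^{\gamma/4}.
\]
Since $\gamma<\alpha$, \eqref{R1} gives $\sum_{i\le j}|R_1^i|\le C_\Lambda\tau^{\gamma/4}$. This is at most $1$ for $\tau\le\tau_0(\Lambda)$.

Now sum \eqref{dene} with $\varphi\equiv1$. We get $\max_{i\le j}\io E^i\le C_1$, with $C_1$ independent of $\Lambda$. Next, sum \eqref{dent} with $\varphi\equiv1$ and $H=H_{1/2,1+\theta^*}$. Since $H'\ge c>0$ and $s_H\le C(1+\theta)$, we get $\tau\sum_{i\le j}\io\Gamma^i\le C_2$, with $C_2$ independent of $\Lambda$. The choice $\Lambda=C_1+C_2$ closes the induction. The remaining assertions follow from \eqref{dd} and \eqref{R2}.
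\end{proof}

We use the subscript $\tau$ for the function that equals the $j$-th iterate on $((j-1)\tau,j\tau]$. Lemma \ref{unif}, together with \eqref{dent} for $\varphi\equiv1$ and $H=1+\log\theta$ or $H=H_{\beta,1+\theta^*}$, gives \eqref{ap1} and \eqref{ap2} uniformly in $\tau$. For $H=1+\log\theta$, the last integral in \eqref{dent} also gives
\[
\iq\big(\check\theta_\tau/\theta_\tau-1-\log(\check\theta_\tau/\theta_\tau)\big)\le C\tau .
\]
By \eqref{trunc}, $c_0\|\log\check\theta-\log\hat\theta\|_1\le\tau^2$. Hence, along a subsequence,
\begin{equation}\label{ratio}
\hat\theta_\tau/\theta_\tau\to1\quad\text{a.e. in }Q .
\end{equation}

The weight $w_\tau=w[\bu_\tau]$ of \eqref{weight} is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$, and hence in $L^{10/3}(Q)$. We apply Lemma \ref{ell} with the weight $w[\bu^j]$ at step $j$ and, if $j\ge2$, at step $j-1$. This bounds $w_\tau V_\tau$ and $w_\tau\TT_\tau$ in $L^q(Q)$. The other terms of $\Aa_\tau$, and $p_{\bg}$, are bounded in $L^{3/2}(Q)$, and $\frac23+\frac3{10}<\frac1q$. Lemma \ref{press} then gives
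\begin{equation}\label{flux}
\big\|w_\tau\big(V_\tau+|\TT_\tau|+|\Aa_\tau|+|p_\tau|\big)\big\|_{L^q(Q)}+\big\||\bd_\tau||\nabla\bd_\tau|\big\|_{L^{2q}(Q)}\le C .
\end{equation}

\subsection{Passage to the limit as $\tau\to0$}\label{sec:tau}

We pass to subsequences without further mention. By \eqref{du}, $\sum_j\|\bu^j-\bu^{j-1}\|_{\mathcal X^*}\le C$. By \eqref{dd} and \eqref{tay}, $\sum_j\|\bd^j-\bd^{j-1}\|_{(C^2)^*}\le C$. The Aubin--Lions lemma for piecewise constant functions \cite{DJ} gives $\bu_\tau\to\bu$ and $\bd_\tau\to\bd$ in $L^2(Q)$ and a.e. Moreover, $\nabla\bu_\tau\rightharpoonup\nabla\bu$ and $\bmm_\tau\rightharpoonup\bmm$ in $L^2(Q)$, and $p_\tau\rightharpoonup p$ in $L^q(Q)$.

We apply Lemma \ref{comp} with $\Xi_\tau=\|\log\theta_\tau\|_{W^{1,2}}^2+\|\bmm_\tau\|_2^2$. For $\varphi\ge0$, the negative parts of $\io(s^j-s^{j-1})\varphi$ have a bounded sum, by \eqref{dent}, \eqref{tay}, \eqref{ap2} and \eqref{flux}. As $\io s_\tau\varphi$ is bounded, so is its total variation.

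To check $(*)$, fix $t$ and a subsequence as described there. By \eqref{ratio}, $\hat\theta_\tau\to\vartheta$ a.e.\ in $\Omega$. By Lemma \ref{ell} and \eqref{equi}, $V_\tau$ is bounded in $L^q(\Omega)$ and $\bff_\tau$ is equi-integrable. Let $\mathsf T_R$ denote componentwise truncation at the levels $\pm R$. Testing \eqref{w2} with $\mathsf T_1(\bd_\tau-\bd)$, we get $\io\HH_\tau:\nabla\mathsf T_1(\bd_\tau-\bd)\to0$. The truncation can be removed, because $|\HH_\tau|^2$ is equi-integrable and $|\{|\bd_\tau-\bd|\ge1\}|\to0$. Since $\partial_PW(\hat\theta_\tau,\nabla\bd)$ converges strongly in $L^2$, (H1) gives
\[
\frac2L\|\nabla\bd_\tau-\nabla\bd\|_2^2\le\io\big(\HH_\tau-\partial_PW(\hat\theta_\tau,\nabla\bd)\big):\nabla(\bd_\tau-\bd)\to0 .
\]
The convergence of $s_\tau(t)$ follows from Vitali's theorem. This proves $(*)$.

Consequently $\nabla\bd_\tau\to\nabla\bd$ and $\theta_\tau\to\theta>0$, a.e.\ and in $L^1(Q)$. The time shifts $\bv_\tau$, $\bd^-_\tau$, $\nabla\bd_\tau^-$ and $\theta_\tau^-$ converge a.e.\ to $\bu$, $\bd$, $\nabla\bd$ and $\theta$. Also $\tilde\bd_\tau\to\bd$ and $\hat\theta_\tau\to\theta$ a.e. Since $\nabla X_t\to\mathbb I$ uniformly, the functions $\HH_\tau$, $\bff_\tau$, $\KK_\tau$, $E_\tau$, $s_{H,\tau}$ and $\TT_\tau$ converge a.e.\ to $\HH$, $\bff$, $\KK$, $E$, $s_H$ and $(\nabla\bd)^t\HH$.

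We shall use two consequences of Egorov's theorem. Suppose that $a_\tau\to a$ a.e.\ and $z_\tau\rightharpoonup z$ in $L^1(Q)$. Then:
\begin{itemize}
\item[(a)] if $a_\tau z_\tau$ is equi-integrable, then $a_\tau z_\tau\rightharpoonup az$ in $L^1(Q)$;
\item[(b)] if $a_\tau\ge0$, then $\iq a|z|^2\le\liminf\iq a_\tau|z_\tau|^2$.
\end{itemize}
In particular, $\KK_\tau^{1/2}\nabla\log\theta_\tau\rightharpoonup\KK^{1/2}\nabla\log\theta$ in $L^2(Q)$.

In the last term of $\bJ_\tau$ we may replace $\tilde\bd_\tau$ by $\bd_\tau$; by Lemma \ref{unif}, the error is $O(\tau^{1/2-\gamma/4})$ in $L^1$. After this change, $E_\tau$, $s_{H,\tau}$, $s_{H,\tau}^-\bv_\tau$, $H'(\theta_\tau)\bq_\tau$ and all terms of $\Aa_\tau$ and $\bJ_\tau$ are bounded in $L^\rho(Q)$ for some $\rho>1$, by \eqref{ap1}, \eqref{ap2} and \eqref{flux}. Each of them is an a.e.\ convergent factor times one of $1$, $\nabla\bu_\tau$, $\bmm_\tau$, $p_\tau$, $\nabla\log\theta_\tau$. So (a) identifies their weak limits.

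We now evaluate the test functions at time $(j-1)\tau$ in the $j$-th relation and sum by parts. The right-hand sides of \eqref{du} have a sum bounded by $C\tau^2\sum_j\|[\bu^j]\|_r^{r-1}\le C\tau^{1/r}$, so \eqref{du} gives \eqref{w1}. Relations \eqref{dd} and \eqref{tay} give \eqref{dir} in distributions, with $\bd(0)=\bd_0$. All terms other than $\bd_t$ lie in $L^2(0,T;L^{3/2})$, so the equation holds a.e. Identity \eqref{w2} passes to the limit, since $\bff_\tau$ is equi-integrable in $Q$ by Lemma \ref{ell} and \eqref{equi}. The balance \eqref{dene} and Lemma \ref{unif} give \eqref{w3}.

Finally, for every $K>0$ and $\varphi\ge0$, \eqref{trunc} gives
\[
\iq H'(\theta_\tau)\check\Gamma_\tau\varphi\ge\iq\min\{H'(\theta_\tau),K\}\Big(\mu(\theta_\tau^-)|\varepsilon(\bu_\tau)|^2+\frac{|\bmm_\tau|^2}{\eta(\theta_\tau^-)}\Big)\varphi-CK\tau .
\]
We apply (b) and let $K\to\infty$. We also apply (b) to
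\[
H''(\theta_\tau)\bq_\tau\cdot\nabla\theta_\tau=-\theta_\tau^2H''(\theta_\tau)\,|\KK_\tau^{1/2}\nabla\log\theta_\tau|^2 .
\]
Then \eqref{dent} and \eqref{tay} give \eqref{w4}. The regularity assertions follow from the uniform bounds. Theorem \ref{main} is proved.\qed

\subsection{Passage to the limit as $N\to\infty$}\label{sec:N}

We now prove Theorem \ref{second}. Being positive and concave, $\lambda$ is non-decreasing, $\lambda'$ is bounded, and $\lambda\le C(1+\theta)$. Fix a concave $\chi\in C^1[0,\infty)$ that equals the identity on $[0,1/2]$ and is constant on $[1,\infty)$. For $N\ge1$ put
\[
\chi_N(\theta)=N\chi(\theta/N),\qquad \lambda_N=\lambda\circ\chi_N,\qquad k_N=k\circ\chi_N .
\]
Theorem \ref{main} applies to $\lambda_N$ and $k_N$, with $\theta^*=N$ and $a=4$. Let $(\bu_N,\bd_N,\theta_N)$ be the resulting solutions, and let $\zeta_N=1+\chi_N(\theta_N)$. In the estimates we omit the index $N$ and write $\lambda$ for $\lambda_N(\theta_N)$. All bounds are uniform in $N$.

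\medskip\noindent\emph{Energy and entropy.}
By concavity, $\lambda_N(\theta)-\theta\lambda_N'(\theta)$ lies between $\lambda(0)$ and $\lambda(\theta)$. The initial energies and entropies therefore converge in $L^1$, by \eqref{data}. From \eqref{w3}, and \eqref{w4} with $H=1+\log\theta$, we bound $|\bu|^2$, $V$, $\theta$ and $\log\theta$ in $L^\infty(0,T;L^1)$, and $\KK^{1/2}\nabla\log\theta$ in $L^2(Q)$. Since $|\nabla\zeta|\le C\zeta|\nabla\log\theta|$, it follows that $\zeta^{\kappa/2}$ is bounded in $L^2(0,T;W^{1,2})$, and $\zeta$ in $L^{\kappa+2/3}(Q)$.

Next take $H=H_{1/2,N}$ from \eqref{Hbeta}. It satisfies
\[
\min\{0,\log\theta\}\le H\le C(1+\theta),\qquad H'\ge c/\zeta,\qquad -k_NH''\ge c(1+\theta)^{-3/2}.
\]
We get $\iq D/\zeta\le C$, and a bound for $\nabla(1+\theta)^{1/4}$ in $L^2(Q)$, hence for $\theta$ in $L^{7/6}(Q)$. As $\zeta$ is bounded in $L^{18}(Q)$, H\"older's and Korn's inequalities bound $\nabla\bu$ and $\bmm$ in $L^{36/19}(Q)\subset L^{9/5}(Q)$. By interpolation, $\bu$ is bounded in $L^{60/19}(Q)$, and $60/19>3$.

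\medskip\noindent\emph{Weighted bounds.}
If we keep the factor $\lambda$ in the derivation of \eqref{cacc}, we obtain
\begin{equation}\label{cacc2}
\io\lambda V\phi\le C\io\big(\lambda(1+|\bd|^2)+|\bmm||\bd|\big)\phi+C\io\lambda|\bd||\nabla\bd||\nabla\phi| .
\end{equation}
The test function $\bd$ also bounds $\lambda\tilde\bff_0\cdot\bd$ in $L^1(Q)$, where $\tilde\bff_0=\nabla F_0(\bd)+L\bd$. The choices of $\phi$ below are justified by truncation. For fixed $N$, the integrals that we absorb are finite by \eqref{e2} and \eqref{e3}.

For $\phi=|\bd|^3$ the last term of \eqref{cacc2} may be omitted, since it comes from a term of favourable sign. Let $I=\iq\lambda V|\bd|^3$. Then
\[
\iq|\bd|^9\le\int_0^T\big\||\bd|^{5/2}\big\|_6^2\,\|\bd\|_6^4\le C(1+I),\qquad I\le C+C\|\bmm\|_{L^{9/5}(Q)}\|\bd\|_{L^9(Q)}^4 .
\]
Hence $I\le C$, and $\bd$ is bounded in $L^9(Q)$.

Let $\omega=(\mathcal M\zeta^{\kappa/2})^{2/\kappa}\ge\zeta$. Then $\omega^{\kappa/2}$ is bounded in $L^2(0,T;W^{1,2})$. For a.a.\ $t$, $\omega$ is an $A_1$ weight with a uniform constant, so $1/\omega\in A_2$. We use the weighted Korn inequality \cite{DRS},
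\[
\io|\nabla\bu|^2/\omega\le C\io\big(|\varepsilon(\bu)|^2+|\bu|^2\big)/\omega ,
\]
whose constant depends only on $\Omega$ and on the $A_2$ constant of $1/\omega$. It shows that $\omega^{-1/2}\nabla\bu$ is bounded in $L^2(Q)$.

Fix $\ell\in(6,\kappa/3)$ and put $w=|\bu|+\omega^\ell$. Then $\omega^{-1/2}\nabla w$ is bounded in $L^2(Q)$. Choose $b\in(1,4/3]$ so close to $1$ that $w^b$ is bounded in $L^3(Q)$ and $2b-2+2/\ell\le b/3$. Take $\phi=w^b$ in \eqref{cacc2} and integrate in time. The first term on the right is bounded, because $\lambda(1+|\bd|^2)+|\bmm||\bd|$ is bounded in $L^{3/2}(Q)$. In the second we use $\lambda\omega\le Cw^{2/\ell}$, which gives
\[
\lambda|\bd||\nabla\bd|w^{b-1}|\nabla w|\le\frac{|\nabla w|^2}\omega+C\lambda V|\bd|^2w^{b/3}\le\frac{|\nabla w|^2}\omega+\delta\lambda Vw^b+C_\delta\lambda V|\bd|^3 .
\]
We conclude that
\begin{equation}\label{key2}
\iq\lambda V\big(|\bd|^3+w^b\big)\le C .
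\end{equation}

\medskip\noindent\emph{Compactness.}
By \eqref{key2}, the stress and the entropy flux are bounded in $L^1(Q)$. The Aubin--Lions lemma gives $\bu_N\to\bu$ and $\bd_N\to\bd$ in $L^2(Q)$ and a.e., and \eqref{w4} gives the $BV$ bound required in Lemma \ref{comp}. We apply that lemma with
\[
\Xi_N=\|\log\theta\|_{W^{1,2}}^2+\|\zeta^{\kappa/2}\|_{W^{1,2}}^2+\|\bmm\|_{9/5}+\io\lambda\big(V(|\bd|^3+\zeta)+|\tilde\bff_0\cdot\bd|\big).
\]
To check $(*)$, fix $t$ and a subsequence as described there. Test \eqref{w2} with $\varrho_N\bdel_N$, where
\[
\varrho_N=\min\{1,K/\zeta_N\},\qquad \bdel_N=\mathsf T_R\bd_N-\mathsf T_R\bd .
\]
The function $\lambda\varrho_N$ is bounded by $CK$ and converges a.e., and $\|\lambda\nabla\varrho_N\|_2\le CK^{1-\kappa/2}$. The terms containing $\bff_N$ and $\bmm_N$ tend to zero by equi-integrability. Moreover,
\[
\nabla\bd_N:\nabla\bdel_N=|\nabla\bdel_N|^2+\nabla\mathsf T_R\bd:\nabla\bdel_N-\nabla(\bd_N-\mathsf T_R\bd_N):\nabla\mathsf T_R\bd .
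\]
When integrated against $\lambda\varrho_N$, the last two terms tend to zero. Indeed, $\nabla\bdel_N\rightharpoonup0$ in $L^2$, and $1_{\{|d_{N,i}|>R\}}\nabla\mathsf T_Rd_i\to0$ in $L^2$ for each component $i$. Therefore
\[
\limsup_{N\to\infty}\int_{\{\zeta_N\le K\}}|\nabla\bdel_N|^2\le CRK^{1-\kappa/2}.
\]
Since $\io V_N(\zeta_N+|\bd_N|^3)\le C$, we can let $K\to\infty$ and then $R\to\infty$, and obtain $\nabla\bd_N(t)\to\nabla\bd(t)$ in $L^2$. The same bound makes $F_0(\bd_N)$ equi-integrable. As $\lambda_N'$ is uniformly bounded, $(*)$ follows.

Thus $\theta_N\to\theta>0$ a.e., $\nabla\bd_N\to\nabla\bd$ in $L^2(Q)$, and $V_N\to V$ in $L^1(Q)$. Together with \eqref{key2}, this shows that $\lambda V_N$ and $V_N|\bu_N|$ are equi-integrable. So is $\bff_N$, by \eqref{equi} for $F_0$ multiplied by $\lambda$. So is $\bq_N/\theta_N$, because $|\KK_N^{1/2}|\le C(\zeta_N^{\kappa/2}+|\bd_N|)$ is bounded in $L^\rho(Q)$ for some $\rho>2$. In particular, $E_N\to E$ and $s_N\to s$ in $L^1(Q)$.

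Facts (a) and (b) of Subsection \ref{sec:tau} now allow us to pass to the limit in \eqref{dir}, in \eqref{w1} for solenoidal $\bpsi$, in \eqref{w2}, in \eqref{w3} for $\varphi=\varphi(t)$, and in \eqref{w4} for $H=1+\log\theta$. The stated regularity follows from the uniform bounds. Theorem \ref{second} is proved.\qed

\begin{thebibliography}{99}\small
\bibitem{AD} T.C. Anderson, W. Dami\'an, Calder\'on--Zygmund operators and commutators in spaces of homogeneous type: weighted inequalities, arXiv:1401.2061.
\bibitem{AV} T.C. Anderson, A. Vagharshakyan, A simple proof of the sharp weighted estimate for Calder\'on--Zygmund operators on homogeneous spaces, \emph{J. Geom. Anal.} 24 (2014).
\bibitem{AS} F. Armero, J.C. Simo, A new unconditionally stable fractional step method for non-linear coupled thermomechanical problems, \emph{Internat. J. Numer. Methods Engrg.} 35 (1992).
\bibitem{BG} L. Boccardo, T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, \emph{J. Funct. Anal.} 87 (1989).
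\bibitem{BB} H. Brezis, F.E. Browder, A property of Sobolev spaces, \emph{Comm. Partial Differential Equations} 4 (1979).
\bibitem{BFM} M. Bul\'\i\v cek, E. Feireisl, J. M\'alek, A Navier--Stokes--Fourier system for incompressible fluids with temperature dependent material coefficients, \emph{Nonlinear Anal. Real World Appl.} 10 (2009).
\bibitem{CK} J. Choi, S. Kim, Neumann functions for second order elliptic systems with measurable coefficients, \emph{Trans. Amer. Math. Soc.} 365 (2013).
\bibitem{CR} R.R. Coifman, R. Rochberg, Another characterization of BMO, \emph{Proc. Amer. Math. Soc.} 79 (1980).
\bibitem{DL} F. De Anna, C. Liu, Non-isothermal general Ericksen--Leslie system: derivation, analysis and thermodynamic consistency, \emph{Arch. Ration. Mech. Anal.} 231 (2019).
\bibitem{DRS} L. Diening, M. R\r u\v zi\v cka, K. Schumacher, A decomposition technique for John domains, \emph{Ann. Acad. Sci. Fenn. Math.} 35 (2010).
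\bibitem{DJ} M. Dreher, A. J\"ungel, Compact families of piecewise constant functions in $L^p(0,T;B)$, \emph{Nonlinear Anal.} 75 (2012).
\bibitem{DLW} H. Du, Y. Li, C. Wang, Weak solutions of non-isothermal nematic liquid crystal flow in dimension three, arXiv:2001.01176.
\bibitem{Er} J.L. Ericksen, Conservation laws for liquid crystals, \emph{Trans. Soc. Rheol.} 5 (1961).
\bibitem{FFRS} E. Feireisl, M. Fr\'emond, E. Rocca, G. Schimperna, A new approach to non-isothermal models for nematic liquid crystals, \emph{Arch. Ration. Mech. Anal.} 205 (2012); arXiv:1104.1339.
\bibitem{FM} E. Feireisl, J. M\'alek, On the Navier--Stokes equations with temperature-dependent transport coefficients, \emph{Differ. Equ. Nonlinear Mech.} (2006).
\bibitem{FN} E. Feireisl, A. Novotn\'y, \emph{Singular Limits in Thermodynamics of Viscous Fluids}, Birkh\"auser, 2009.
\bibitem{FRS} E. Feireisl, E. Rocca, G. Schimperna, On a non-isothermal model for nematic liquid crystals, \emph{Nonlinearity} 24 (2011).
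\bibitem{FRSZ1} E. Feireisl, E. Rocca, G. Schimperna, A. Zarnescu, Evolution of non-isothermal Landau--de Gennes nematic liquid crystals flows with singular potential, \emph{Commun. Math. Sci.} 12 (2014).
\bibitem{FRSZ2} E. Feireisl, E. Rocca, G. Schimperna, A. Zarnescu, Nonisothermal nematic liquid crystal flows with the Ball--Majumdar free energy, \emph{Ann. Mat. Pura Appl.} 194 (2015).
\bibitem{Fr} M. Fr\'emond, \emph{Non-Smooth Thermomechanics}, Springer, 2002.
\bibitem{Gi} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.
\bibitem{HP} M. Hieber, J. Pr\"uss, Thermodynamical consistent modeling and analysis of nematic liquid crystal flows, arXiv:1504.01237.
\bibitem{Ki} J. Kinnunen, The Hardy--Littlewood maximal function of a Sobolev function, \emph{Israel J. Math.} 100 (1997).
\bibitem{Le} F.M. Leslie, Some constitutive equations for liquid crystals, \emph{Arch. Ration. Mech. Anal.} 28 (1968).
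\bibitem{LX} J. Li, Z. Xin, Global weak solutions to non-isothermal nematic liquid crystals in 2D, arXiv:1307.2065.
\bibitem{LL} F.-H. Lin, C. Liu, Nonparabolic dissipative systems modeling the flow of liquid crystals, \emph{Comm. Pure Appl. Math.} 48 (1995).
\bibitem{Me} N.G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).
\bibitem{RS} R. Rossi, G. Savar\'e, Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 2 (2003).
\bibitem{SL} H. Sun, C. Liu, On energetic variational approaches in modeling the nematic liquid crystal flows, \emph{Discrete Contin. Dyn. Syst.} 23 (2009).
\end{thebibliography}

\end{document}
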